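# Stable Blind Gain and Phase Calibration at the Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blind gain and phase calibration (BGPC) is the problem of recovering the gains of $n$ sensors together with $N$ signals in a known $m$-dimensional subspace. Li, Lee and Bresler proved that a generic instance is identifiable exactly when the surplus $\Delta=N(n-m)-(n-1)$ is nonnegative, and asked when it can be solved stably. We answer this question for Gaussian matrices with $m/n$ bounded away from one. For every $\Delta\ge0$, the condition number has order $\max\{1,n/(\Delta+1)\}$, with no logarithmic loss. The upper bound also holds for any fixed matrix after a small Gaussian perturbation. A semidefinite program attains this bound under arbitrary noise, and a spectral method attains the optimal error under small Gaussian noise, including its leading constant. For a fixed number of $s$-sparse signals, we show that recovery is stable if and only if $N(n-s)$ exceeds $n$ by a constant factor and $s\log(em/s)=O(n)$.

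***Index terms:*** stability, condition number, blind calibration, smoothed analysis, least singular value, joint sparsity

## 1 Introduction

In blind gain and phase calibration (BGPC), $n$ sensors with unknown complex gains record $N$ unknown signals, and one must find both the gains and the signals. The model covers self-calibration of sensor arrays, albedo estimation under unknown lighting, radar autofocus, and multichannel blind deconvolution [1, 2].

Li, Lee and Bresler [1] settled the noiseless generic problem. If $N\le m<n$ and the signals lie in a known $m$-dimensional subspace, then almost every instance is identifiable up to scaling if and only if
$$\Delta:=N(n-m)-(n-1)\ge0 .$$
The surplus $\Delta$ is the number of measurements minus the number of free parameters. Their algebraic proof gives no control of the effect of noise, and they left the regime of stable recovery as an open problem. Later stability guarantees [3, 4] exceed the threshold by logarithmic factors.

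This paper determines that regime. Put
$$\delta=\min\{1,(\Delta+1)/n\}.$$
For a Gaussian matrix, we show that the worst-case amplification of the noise amplitude and the amplification of Gaussian noise power both have order $1/\delta$. This holds for every $\Delta\ge0$, and polynomial-time algorithms attain both rates. For example, two snapshots and $(2+\epsilon)m$ sensors tolerate adversarial noise of constant relative size. At the identifiability threshold $n=2m-1$, the condition number has order $n$. We also determine the stable regime for sparse and jointly sparse signals.

The remainder of this section sets up the problem and reviews earlier work. Section 2 states the results, Section 3 proves them, and Section 4 discusses their limits.

### 1.1 Notations

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The range of $X$ is $\mathcal R(X)$, its pseudoinverse is $X^+$, and $\odot$ is the entrywise product. Distances, angles and orthogonality between matrices refer to the Frobenius inner product. Thus $X_0^\perp$ is a hyperplane of matrices, whereas $\mathcal R(X_0)^\perp$ is a space of vectors.

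A *standard Gaussian* matrix has independent $\mathcal{CN}(0,1)$ entries. If $G$ is one, of size $n\times d$ with $d\le n$, then
$$\mathbb P\{\|G\|>3\sqrt n+x\}\le e^{-x^2}. \tag{1}$$
This and the other concentration inequalities we use are standard [22]. The letters $c,C$ denote positive constants that may change from line to line.

### 1.2 Problem Statement

We observe
$$Y=\operatorname{diag}(\lambda_0)AX_0+W,$$
where $A\in\mathbb C^{n\times m}$ is known, $\lambda_0\in\mathbb C^n$ holds the gains, $X_0\in\mathbb C^{m\times N}$ holds the signals, and $W$ is noise. Throughout, $N\ge2$, $|\lambda_{0,k}|\ge1$, and the singular values of $X_0$ lie in $[1,K]$. The two lower bounds are a choice of units.

The gains and signals are deterministic. The matrix is
$$A=A_0+G,$$
with $A_0$ fixed and $G$ standard Gaussian. The case $A_0=0$ is the Gaussian model. Allowing $\|A_0\|\le K\sqrt n$ covers any fixed matrix, such as a partial DFT, under a perturbation of relative size about $1/K$. This is smoothed analysis in the sense of [18].

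For $\Phi\in\mathbb C^{n\times N}$ with no zero row, let $\Pi_\Phi$ remove from each row of its argument the component along the corresponding row of $\Phi$. This is an orthogonal projection of rank $n(N-1)$. Define
$$\mathcal T(H)=\Pi_{AX_0}(AH),\qquad\text{so that}\qquad \|\mathcal TH\|_F=\min_{\mu\in\mathbb C^n}\|AH-\operatorname{diag}(\mu)AX_0\|_F . \tag{2}$$
Then $\mathcal TX_0=0$. Let $\tau_1\le\dots\le\tau_{mN-1}$ be the singular values of $\mathcal T$ on $X_0^\perp$, and set
$$\kappa=\frac{\|A\|}{\tau_1},\qquad \nu=\sum_j\tau_j^{-2},\qquad \tau(\Omega)=\inf_{X\in\Omega\setminus\mathbb CX_0}\frac{\|\mathcal TX\|_F}{\operatorname{dist}(X,\mathbb CX_0)} .$$
Here $\Omega$ is the constraint set of the signals. Under a subspace constraint, $\Omega=\mathbb C^{m\times N}$ and $\tau(\Omega)=\tau_1$. We call $\kappa$ the *condition number*. The next statement, proved in Section 3.5, shows that these quantities govern stability.

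**Proposition 1.1.** *Fix $A$ such that $AX_0$ has no zero row. In (b) and (c), let $\Omega=\mathbb C^{m\times N}$ and $\tau_1>0$.*

*(a) Let $X\in\Omega$, $1\le|\lambda_k|\le\Gamma$, and $\|\operatorname{diag}(\lambda)AX-\operatorname{diag}(\lambda_0)AX_0\|_F\le\epsilon$. Then, for some $\xi\in\mathbb C$,*
$$\|X-\xi X_0\|_F\le\frac{\epsilon}{\tau(\Omega)},\qquad \|\operatorname{diag}(\xi\lambda-\lambda_0)AX_0\|_F\le\epsilon+\Gamma\|A(X-\xi X_0)\|_F .$$

*(b) Let $\Gamma\ge\|\lambda_0\|_\infty$. As $\epsilon\to0$, the worst-case angular error of any estimator, over a neighborhood of $(\lambda_0,X_0)$ and over $\|W\|_F\le\epsilon$, is at least $(1-o(1))\,\epsilon/(2\Gamma\tau_1\|X_0\|_F)$.*

*(c) Let $W/\sigma$ be standard Gaussian. For every neighborhood $U$ of $(\lambda_0,X_0)$,*
$$\liminf_{\sigma\to0}\ \sigma^{-2}\inf_{\hat X}\sup_{(\lambda,X)\in U}\mathbb E\sin^2\angle(\hat X,X)\ge\frac{\nu}{\|\lambda_0\|_\infty^2\|X_0\|_F^2}.$$

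### 1.3 Related Work

Linearizing BGPC by inverting the gains goes back to Balzano and Nowak [5]. The operator $\mathcal T$ is a normalized form of the cross relations of [6] and of the matrix whose rank is computed in [1].

The closest stability results are those of Ling and Strohmer [3] and of Li, Lee and Bresler [4]. They analyze least squares and spectral methods when $n/m$ and $N$ are large by logarithmic factors, and [3] notes that its error bound is not optimal. For joint sparsity, [4] needs a good initialization and about $\sqrt s$ snapshots.

Sparse calibration was studied numerically in [7, 8], where [8] records the counting bound $n\ge Ns/(N-1)$. Guarantees for the DFT with many random sparse channels appear in [9, 10].

With a centered Gaussian matrix and independent random gains, BGPC is a complex multi-index model. Limiting overlaps of spectral estimators in such models are computed in [11, 12]. Those works do not treat worst-case noise or the window $\Delta=o(n)$.

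For matrices with independent entries, the sharp least singular value bound is due to Rudelson and Vershynin [13]. We borrow their strategy of treating a degenerate class of vectors separately. However, $\mathcal T$ has strongly dependent entries and a planted null vector, and general tools for dependent entries [14] lose polynomial factors. Our main estimate instead uses volumes of tubes around complex varieties, an approach to condition numbers developed by Demmel [15] and by Bürgisser, Cucker and Lotz [17]; see also Gray [16]. We prove the Gaussian form of the tube bound that we need.

## 2 Main Results

### 2.1 BGPC with a Subspace Constraint

In this subsection we assume
$$2\le N\le m\le(1-\rho)n,\qquad \Delta\ge0,\qquad \|A_0\|\le K\sqrt n ,$$
for some $\rho\in(0,1)$. Constants depend only on $\rho$ unless stated otherwise. For fixed $N$, the condition on $\rho$ is automatic, since $\Delta\ge0$ allows $\rho=1/(2N)$.

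**Theorem 2.1.** *For every $t\in(0,1]$, with probability at least $1-t^{2(\Delta+1)}-Ce^{-cn}$,*
$$\tau_j\ge cK^{-9}\,t\sqrt n\,\min\Big\{1,\frac{\Delta+j}{n}\Big\}\quad\text{for all }j,$$
*and*
$$\kappa\le\frac{CK^{10}}{t\delta},\qquad \nu\le\frac{CK^{18}}{t^2}\cdot\frac{mN}{n\delta}.$$

No surplus beyond the identifiability condition is needed. When $\Delta$ is proportional to $n$, taking $t=1/2$ gives a bounded condition number with exponentially small failure probability. The next theorem shows that both bounds have the right order.

**Theorem 2.2.** *Let $A_0=0$ and $X_0^*X_0=I_N$.*

*(a) For $p\in(0,1)$, with probability at least $1-p-Ce^{-cn}$,*
$$\kappa\ge\frac{cp^2}{\delta},\qquad \nu\ge cp\,\frac{mN}{n\delta}.$$

*(b) If $N$ is fixed, $m\to\infty$, and $\Delta\ge n^{2/3}$, then $\nu\Delta/(mN^2)\to1$ in probability.*

Thus, in the Gaussian model, $\kappa$ stays bounded in probability if and only if $\Delta/n$ stays bounded away from zero.

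We now give two algorithms. The first handles arbitrary noise and uses a bound $\Gamma$ on the gains. It is a multi-snapshot version of the PhaseCut relaxation [24]. With $Q=I-AA^+$, solve
$$\min_{Z\succeq0}\ \operatorname{tr}\big[(Q\odot\overline YY^{\mathrm T})Z\big]\quad\text{subject to}\quad\Gamma^{-2}\le Z_{kk}\le1\ \text{ for all }k. \tag{3}$$
Factor a minimizer as $\sum_iz_iz_i^*$ and put $H_i=A^+\operatorname{diag}(z_i)Y$. Let $\hat X_{\rm sdp}$ be a leading left singular vector of the matrix with columns $\operatorname{vec}H_i$, reshaped to size $m\times N$.

**Theorem 2.3.** *Let $A$ be any matrix of full column rank with $\tau_1>0$ and no zero row in $AX_0$. If $1\le|\lambda_{0,k}|\le\Gamma$, then for every $W$,*
$$\sin\angle(\hat X_{\rm sdp},X_0)\le3\Gamma\kappa\,\frac{\|W\|_F}{\|Y\|_F}.$$

The noise may depend on $A$ and may be concentrated on a few sensors. The bound matches Proposition 1.1(b) up to factors depending on $\Gamma$ and on the conditioning of $A$ itself.

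The second algorithm needs no information about the gains. Let $\hat X_{\rm sp}$ minimize $\|\Pi_Y(AH)\|_F$ subject to $\|H\|_F=1$. This is a single singular vector computation.

**Theorem 2.4.** *Let $W/\sigma$ be standard Gaussian and independent of $A$. Let $p\in(0,1)$, and let the constants depend on $\rho,K,p$. If $\sigma\le c\delta$, then with probability at least $1-p-Ce^{-cn}$,*
$$\sin^2\angle(\hat X_{\rm sp},X_0)\le C\Big(\frac{\sigma^2m}{n\delta}+\frac{\sigma^4}{\delta^3}\Big).$$
*In the setting of Theorem 2.2(b), if $|\lambda_{0,k}|=1$ for all $k$ and $\sigma^2=o(\delta^2m/n)$, then*
$$\sin^2\angle(\hat X_{\rm sp},X_0)\le(1+o_{\mathbb P}(1))\,\frac{\sigma^2mN}{\Delta}.$$

By Proposition 1.1(c) and Theorem 2.2(b), the last constant is the minimax constant at small noise. With known gains, the corresponding error is $\sigma^2m/(n-m)$. Not knowing the gains therefore costs asymptotically the factor $N(n-m)/\Delta$. For two snapshots and $n=3m$, this factor is $4$.

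### 2.2 BGPC with a Joint Sparsity or Sparsity Constraint

Now $m\ge s$ may exceed $n$, and constants depend only on $N$. Let $\Omega$ be either the set of matrices with at most $s$ nonzero rows, or the larger set of matrices with at most $s$ nonzero entries in each column. Put
$$\Delta_s=N(n-s-N)-(n-1),\qquad \delta_s=\min\{1,(\Delta_s+1)/n\},\qquad L=s\log(em/s).$$

**Theorem 2.5.** *(a) Let $X_0\in\Omega$ and $\Delta_s\ge0$, and suppose every $n\times s$ submatrix of $A_0$ has norm at most $K\sqrt n$. For $t\in(0,1]$, with probability at least $1-t^{2(\Delta_s+1)}-Ce^{-cn}$,*
$$\tau(\Omega)\ge cK^{-8}\,t\sqrt n\;\delta_s\exp\Big(-\frac{CL}{n\delta_s}\Big).$$

*(b) Let $A_0=0$ and $m\ge2s$, and let $X_0$ have orthonormal columns and at most $s$ nonzero rows. For $p\in(0,1)$, with probability at least $1-p-C/n$,*
$$\tau(\Omega)\le C\sqrt n\,\min\Big\{\frac{(\Delta_s+N^2+1)_+}{p^2n},\ e^{-cL/n}\Big\}.$$

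In the setting of (b), with $N$ fixed and $n\to\infty$, the noise amplification $\sqrt n/\tau(\Omega)$ is therefore bounded in probability if and only if
$$\liminf\frac{N(n-s)}{n}>1\qquad\text{and}\qquad\limsup\frac{s\log(em/s)}{n}<\infty .$$
When $m=O(s)$, stable recovery is possible arbitrarily close to the counting bound of [8]. With two snapshots, $(2+\epsilon)s$ sensors suffice, whereas the noiseless guarantee of [1] uses about $4s$.

## 3 Proof of the Main Results

Every probability bound has an error term $Ce^{-cn}$ or $C/n$, so we may assume that $n$ exceeds a constant. We write $B=AX_0$ and denote its rows by $b_k$. Almost surely no $b_k$ vanishes.

### 3.1 Proof of Theorem 2.1

The following claim, proved in Section 3.2, serves for both constraint models.

**Claim 3.1.** *Let the constants depend only on $N$, let $n\ge C$, and put $\gamma=1/(2N)$. Let $A_0$ be arbitrary, and let the singular values of $X_0$ be at least $1$. There is an event $\mathcal G$, of probability at least $1-e^{-cn}$, with the following property.*

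*Fix subspaces $\mathcal W_1,\dots,\mathcal W_N\subset\mathcal R(X_0)^\perp$ of dimension at most $(1-\gamma)n$. Let $\mathcal H$ consist of the matrices whose $i$th column lies in $\mathcal R(X_0)+\mathcal W_i$ for every $i$. Suppose*
$$\Delta_{\mathcal H}:=n(N-1)-\dim\mathcal H+1\ge0 .$$
*Fix $K\ge\|X_0\|$ and $t,u\in(0,1]$. Outside an event of probability at most $t^{2(\Delta_{\mathcal H}+1)}+u^{\gamma n/2}$, the following holds. If $\mathcal G$ occurs and*
$$\|Aw\|\le K\sqrt n\,\|w\|\quad\text{for all }w\in\mathcal R(X_0)+\mathcal W_1+\dots+\mathcal W_N, \tag{4}$$
*then, for every $j$, the $j$th smallest singular value of $\mathcal T$ on $\mathcal H\cap X_0^\perp$ is at least*
$$cK^{-8}ut\sqrt n\,\min\{1,(\Delta_{\mathcal H}+j)/n\}.$$

By (1), $\|A\|\le5K\sqrt n$ with probability at least $1-e^{-n}$. Let $N_0=\lceil2/\rho\rceil$.

If $N\le N_0$, apply the claim with $\mathcal W_i=\mathcal R(X_0)^\perp$, with $u=1/2$, and with $5K$ in place of $K$. The dimension condition holds because $n-m\ge(n-1)/N\ge\gamma n$. Since $\Delta_{\mathcal H}=\Delta$, this gives the bound on $\tau_j$.

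If $N>N_0$, apply the claim with $t=u=1/2$ to each set $S$ of $N_0$ snapshots. Each of these problems has surplus at least $n$, and there are at most $n^{N_0}$ of them. Hence, with probability at least $1-Ce^{-cn}$,
$$\|AH_S-\operatorname{diag}(\mu)AX_{0,S}\|_F^2\ge cK^{-16}n\,\operatorname{dist}^2(H_S,\mathbb CX_{0,S})\quad\text{for all }S,H,\mu, \tag{5}$$
where the subscript $S$ selects columns.

Write the $i$th column of $H$ as $\xi_ix_i+h_i$, where $x_i$ is the $i$th column of $X_0$ and $h_i\perp x_i$. Since $\|x_i\|\ge1$,
$$\operatorname{dist}^2(H_S,\mathbb CX_{0,S})\ge\sum_{i\in S}\|h_i\|^2+\frac1{2N_0}\sum_{i,l\in S}|\xi_i-\xi_l|^2 .$$
Let $\xi$ be the mean of the $\xi_i$. The average of the right side over $S$ is
$$\frac{N_0}N\sum_i\|h_i\|^2+\frac{N_0-1}{N-1}\sum_i|\xi_i-\xi|^2\ \ge\ \frac{N_0}{2NK^2}\operatorname{dist}^2(H,\mathbb CX_0).$$
The average of the left side of (5) is $(N_0/N)\|AH-\operatorname{diag}(\mu)B\|_F^2$. By (2), $\tau_1\ge cK^{-9}\sqrt n$, which gives the bound on every $\tau_j$.

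The bound on $\kappa$ is the case $j=1$. For $\nu$, we use the fact that
$$m\le n/4\ \Longrightarrow\ \Delta+1\ge n-2m+2\ge n/2. \tag{6}$$
If $m\le n/4$, each $\tau_j^{-2}$ is therefore at most $CK^{18}/(t^2n)$. If $m>n/4$, summation gives
$$\nu\le CK^{18}t^{-2}\Big(\frac{mN}{n}+\frac{n}{\Delta+1}\Big),$$
and $n/(\Delta+1)\le2mN/(n\delta)$. ∎

### 3.2 Proof of Claim 3.1

We use the following bound for Gaussian matrices with linear structure, proved in Section 3.3.

**Claim 3.2.** *Let $g\in\mathbb C^a$ be a fixed vector plus a standard Gaussian vector. Let $M:\mathbb C^a\to\mathbb C^{D\times d}$ be linear, with $1\le d\le D$, and put $\ell=D-d+1$. For $h\in\mathbb C^d$, let $\omega(h)$ be the minimum over unit $y\in\mathbb C^D$ of $\|M_h^*y\|$, where $M_h$ is the map $x\mapsto M(x)h$. Then*
$$\mathbb P\{\exists h:\ \|M(g)h\|<\epsilon\,\omega(h)\}\le\big(e\sqrt D\,\epsilon/\ell\big)^{2\ell}.$$

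If $M(g)$ is itself a shifted standard Gaussian matrix, then $\omega(h)=\|h\|$, and the claim bounds its least singular value.

Every $H\in\mathcal H$ can be written as $H=X_0H_1+H_2$, where $H_1\in\mathbb C^{N\times N}$ and the $i$th column of $H_2$ lies in $\mathcal W_i$. Then
$$AH=BH_1+AH_2 .$$
The restriction of $A$ to $\mathcal R(X_0)^\perp$ is a shifted standard Gaussian matrix, independent of $B$. We treat $H$ differently according to whether $H_2$ is nearly rank deficient.

**Step 1: the event $\mathcal G$.** Let $f$ be a homogeneous complex polynomial of degree $1$ or $2$ on $\mathbb C^N$ with $\max_{\|w\|=1}|f(w)|=1$, and let $w$ attain the maximum. The covariance of $b_k$ is at least the identity. So we can write $b_k=b_k'+\zeta w$, with $\zeta\sim\mathcal{CN}(0,1)$ independent of $b_k'$.

As a polynomial in $\zeta$, $f(b_k)$ has a leading coefficient of modulus $1$. Thus $|f(b_k)|<c_1:=\gamma/32$ forces $\zeta$ to lie within $\sqrt{c_1}$ of one of at most two roots. This has probability at most $\gamma/16$.

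The sets $\{|f|<c_1\}$ are sublevel sets of real polynomials of degree at most $4$ in $2N$ variables, so their VC dimension is bounded in terms of $N$. The VC inequality and the bounded differences inequality need only independence of the rows. They show that the event
$$\mathcal G=\{\text{for every such }f,\text{ at most }\gamma n/8\text{ rows satisfy }|f(b_k)|<c_1\}$$
has probability at least $1-e^{-cn}$.

From now on we condition on $B$. We may assume that $\mathcal G$ holds and that $\|B\|\le K^2\sqrt n$, since otherwise the hypotheses of the claim fail. Then at most $\gamma n/8$ rows have $\|b_k\|>4NK^2$. This has two consequences.

First, for each unit $v\in\mathbb C^N$, the set
$$J_v=\{k:\ |b_kv|\ge c_1,\ \|b_k\|\le4NK^2\}$$
has at least $(1-\gamma/4)n$ elements.

Second,
$$\|\Pi_B(BH_1)\|_F\ge cK^{-2}\sqrt n\,\|H_1\|_F\quad\text{whenever }\operatorname{tr}H_1=0. \tag{7}$$
To see this, consider the quadratic polynomials $f_{il}(b)=b_i(bH_1)_l-b_l(bH_1)_i$ in a row vector $b$. They all vanish identically only if $H_1$ is scalar, hence zero. By compactness, one of them has maximum modulus at least $c\|H_1\|_F$ on the unit sphere. By Lagrange's identity, row $k$ of $\Pi_B(BH_1)$ has norm at least $|f_{il}(b_k)|/\|b_k\|$. On $\mathcal G$, this is at least $cK^{-2}\|H_1\|_F$ for at least half of the rows, which gives (7).

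**Step 2: nearly rank-deficient $H_2$.** Set
$$\alpha=\frac{\gamma u}{4eK},\qquad \eta=\frac{\alpha}{2C_1K^7},$$
where $C_1\ge1$ is fixed below. Take an $\eta$-net $\mathcal V$ of the unit sphere of $\mathbb C^N$ with $|\mathcal V|\le(3/\eta)^{2N}$.

For $v\in\mathcal V$, let $\mathcal F_v\subset\mathbb C^{J_v}$ be spanned by the $N^2$ vectors
$$\big(b_{ki}b_{kl}/(b_kv)\big)_{k\in J_v},\qquad 1\le i,l\le N .$$
This space depends only on $B$ and $v$. It contains the columns of $B$ restricted to $J_v$, as one sees by summing against $v_i$. Let $P_v$ restrict a vector to $J_v$ and then project onto $\mathcal F_v^\perp$.

On $\mathcal W_i$, the map $P_vA$ is a shifted standard Gaussian matrix. It has at most $n$ rows, and at least $\frac34\gamma n-N^2\ge\gamma n/2$ more rows than columns. By Claim 3.2 and a union bound,
$$\|P_vAw\|\ge\alpha\sqrt n\,\|w\|\quad\text{for all }v\in\mathcal V,\ i\le N,\ w\in\mathcal W_i, \tag{8}$$
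except with probability
$$N(3/\eta)^{2N}(2e\alpha/\gamma)^{\gamma n}\le N(CK^8/u)^{2N}\big(u/(2K)\big)^{\gamma n}\le u^{\gamma n/2}.$$
The last inequality holds for $n\ge C$.

Assume (4) and (8). Let $H\in\mathcal H\cap X_0^\perp$ have unit norm, and suppose that $\min_{\|v\|=1}\|H_2v\|\le\eta$. Since $\|H_2\|_F\le1$, some $v\in\mathcal V$ has $\|H_2v\|\le2\eta$.

Add a multiple of $X_0$ to $H$ so that $\operatorname{tr}H_1=0$. This changes neither $\mathcal TH$ nor $H_2$, and afterwards $1\le K\|H_1\|_F+\|H_2\|_F$. Put $R=\mathcal TH$ and $r=\|R\|_F/\sqrt n$. For some $\mu$,
$$BH_1+AH_2=\operatorname{diag}(\mu)B+R. \tag{9}$$
Multiply (9) by $v$ and solve for $\mu_k$. For $k\in J_v$ this gives
$$\mu_kb_k=\frac{b_kH_1v}{b_kv}\,b_k+\frac{(AH_2v-Rv)_k}{b_kv}\,b_k .$$
The first terms form a matrix whose columns lie in $\mathcal F_v$. The second terms form a matrix of Frobenius norm at most $CK^2\sqrt n\,(K\eta+r)$.

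Apply $P_v$ to the columns of (9). It annihilates $BH_1$ and the first of these two matrices, so (8) gives
$$\alpha\|H_2\|_F\le CK^2(K\eta+r).$$
Also, (7) and (4) give $\|H_1\|_F\le CK^2(r+K\|H_2\|_F)$. Together,
$$1\le C_1K^6\alpha^{-1}(K\eta+r),$$
with $C_1$ depending only on $N$. This fixes $C_1$. By the choice of $\eta$ we get $r\ge K\eta$, and so
$$\|\mathcal TH\|_F\ge\eta\sqrt n. \tag{10}$$

**Step 3: the remaining $H_2$.** Let $\mathcal Z$ be the orthogonal complement of the space of all matrices $\operatorname{diag}(\mu)B+BH_1$. By (7),
$$D:=\dim\mathcal Z=nN-n-N^2+1 .$$
Writing $P_{\mathcal Z}$ for the projection onto $\mathcal Z$, we have $\|\mathcal TH\|_F\ge\|P_{\mathcal Z}(AH_2)\|_F$.

The matrices $H_2$ form a space of dimension $\dim\mathcal H-N^2=D-\Delta_{\mathcal H}$. For each $j$, fix a subspace $\mathcal H^{(j)}$ of codimension $j-1$ in this space. If $j-1$ is at least its dimension, take $\mathcal H^{(j)}=\{0\}$; Step 2 alone then covers that $j$.

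Apply Claim 3.2 to $P_{\mathcal Z}(AH_2)$ with $H_2\in\mathcal H^{(j)}$. The Gaussian vector is the restriction of $A$ to $\mathcal R(X_0)^\perp$, and $\ell=\Delta_{\mathcal H}+j$. The adjoint in that claim is $Z\mapsto ZH_2^*$, so
$$\omega(H_2)\ge\min_{\|v\|=1}\|H_2v\| .$$
Take $\epsilon_j=t(\Delta_{\mathcal H}+j)/(2e\sqrt{Nn})$. The failure probabilities sum to at most
$$\sum_{j\ge1}(t/2)^{2(\Delta_{\mathcal H}+j)}\le t^{2(\Delta_{\mathcal H}+1)} .$$
Outside these failures, $\|\mathcal TH\|_F\ge\epsilon_j\eta$ whenever $H_2\in\mathcal H^{(j)}$ and $\min_{\|v\|=1}\|H_2v\|>\eta$.

Combining this with (10), every unit $H\in\mathcal H\cap X_0^\perp$ with $H_2\in\mathcal H^{(j)}$ satisfies
$$\|\mathcal TH\|_F\ge\eta\min\{\sqrt n,\epsilon_j\}.$$
The constraint on $H_2$ has codimension at most $j-1$. Since $\eta=cuK^{-8}$, the Courant–Fischer theorem completes the proof. ∎

### 3.3 Proof of Claim 3.2

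Let $\Sigma\subset\mathbb C^a$ be an irreducible algebraic variety of dimension $k=a-\ell$. Integrals over $\Sigma$ use $2k$-dimensional volume. Let $\mathbb B(y,\varrho)$ denote a Euclidean ball, and put $v_k(\varrho)=\pi^k\varrho^{2k}/k!$. We use three classical facts.

1. For every $y$ and $\varrho$, the volume of $\Sigma\cap\mathbb B(y,\varrho)$ is at most $\deg\Sigma\cdot v_k(\varrho)$ [19].
2. If $x_0\in\Sigma$ and $\varphi$ is entire, then $\int_{\Sigma\cap\mathbb B(x_0,\varrho)}|\varphi|^2\ge|\varphi(x_0)|^2v_k(\varrho)$. This follows from monotonicity of the mass ratios of the positive plurisubharmonic current $|\varphi|^2[\Sigma]$ [20], since the density of $\Sigma$ at $x_0$ is at least one [19].
3. The $D\times d$ matrices of rank less than $d$ form an irreducible variety of codimension $\ell=D-d+1$ and degree $\binom D\ell$ [21].

Define
$$\Psi(y,\theta)=(\pi\theta)^{-k}\int_\Sigma e^{-\|x-y\|^2/\theta}\,dx .$$
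The Gaussian kernel is a positive mixture of indicators of concentric balls. So fact 1 gives $\Psi\le\deg\Sigma$.

For a lower bound, let $x_0\in\Sigma$ be nearest to $y$, and set $\varphi(x)=\exp\big((y-x_0)^*(x-x_0)/\theta\big)$. Then
$$e^{-\|x-y\|^2/\theta}=e^{-\|y-x_0\|^2/\theta}\,|\varphi(x)|^2\,e^{-\|x-x_0\|^2/\theta}.$$
Hence fact 2 gives $\Psi(y,\theta)\ge e^{-\operatorname{dist}^2(y,\Sigma)/\theta}$.

Convolving Gaussian kernels yields
$$\mathbb E\,\Psi(g,\theta)=\Big(\frac\theta{1+\theta}\Big)^{\ell}\Psi(\mathbb Eg,1+\theta)\le\theta^\ell\deg\Sigma .$$
Markov's inequality with $\theta=\epsilon^2/\ell$ now gives
$$\mathbb P\{\operatorname{dist}(g,\Sigma)\le\epsilon\}\le\deg\Sigma\cdot(e\epsilon^2/\ell)^\ell. \tag{11}$$

For $\varsigma>0$, the linear map $M_\varsigma(x,Z)=M(x)+\varsigma Z$ is onto $\mathbb C^{D\times d}$. Let $\Sigma_\varsigma$ be the preimage under this map of the variety in fact 3. It is linearly isomorphic to the product of that variety with a vector space, so it has the same codimension and degree. Let $G'$ be an independent standard Gaussian $D\times d$ matrix.

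Suppose $\|M(g)h\|<\epsilon\omega(h)$ for some $h$. Then $\|M_\varsigma(g,G')h\|<\epsilon\omega(h)$ for all small $\varsigma$. By the definition of $\omega$, there is $x$ with $\|x\|<\epsilon$ and $M(x)h=M_\varsigma(g,G')h$. Thus $(g-x,G')\in\Sigma_\varsigma$, and $(g,G')$ lies within $\epsilon$ of $\Sigma_\varsigma$.

By Fatou's lemma and (11), the event in the claim has probability at most
$$\binom D\ell\Big(\frac{e\epsilon^2}{\ell}\Big)^\ell\le\Big(\frac{e^2D\epsilon^2}{\ell^2}\Big)^\ell .\qquad∎$$

### 3.4 Proof of Theorem 2.2

Injectivity of $\mathcal T$ on $X_0^\perp$ is a maximal rank condition on the map $(\mu,H)\mapsto AH-\operatorname{diag}(\mu)AX_0$, which is linear in $A$. It has positive probability by Theorem 2.1, so it holds almost surely.

Take an orthonormal basis $o_1,\dots,o_{m-N}$ of $\mathcal R(X_0)^\perp$. Put $g_i=Ao_i$ and $A_{-i}=[B,(g_l)_{l\ne i}]$, and define
$$\mathcal S_i=\{\operatorname{diag}(\mu)B:\mu\in\mathbb C^n\}+\{\text{matrices with all columns in }\mathcal R(A_{-i})\}.$$
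Let $P_i$ project onto $\mathcal S_i^\perp$. It is independent of $g_i$, and by injectivity its rank is $\Delta+N$ almost surely.

Let $M_i$ and $\Theta_i$ be the $N\times N$ matrices of the Hermitian forms
$$y\mapsto\|P_i(g_iy)\|_F^2,\qquad y\mapsto\sum_{k=1}^n\|P_i(e_ky)\|_F^2,$$
where $y$ is a row vector and $e_k$ is the $k$th standard basis vector. Then $\mathbb E[M_i\mid A_{-i}]=\Theta_i$ and $\operatorname{tr}\Theta_i=\Delta+N$.

By the Schur complement formula, $M_i^{-1}$ is the diagonal block of $(\mathcal T^*\mathcal T)^{-1}$ on the space of matrices $o_iy$. These spaces leave $N^2-1$ dimensions of $X_0^\perp$, so
$$0\le\nu-\sum_i\operatorname{tr}M_i^{-1}\le N^2\tau_1^{-2}. \tag{12}$$

*Part (a).* If $\Delta+1\ge n/2$, it suffices to note that $\kappa\ge1$ and $\nu\ge(mN-1)/\|A\|^2$.

Otherwise $m>n/4$ by (6), and $N<3/(2\rho)$. By (12) and the Cauchy–Schwarz inequality,
$$\nu\ge\frac{(m-N)^2N^2}{\sum_i\operatorname{tr}M_i}.$$
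The denominator has mean $(m-N)(\Delta+N)$. By Markov's inequality, $\nu\ge cpn/(\Delta+1)$ with probability at least $1-p/2$. This is the asserted bound on $\nu$.

Now apply Theorem 2.1 with $t=p/2$. Since $mN\le Cn$, for every integer $j_0\ge1$,
$$\nu\le j_0\tau_1^{-2}+Cp^{-2}n/j_0 .$$
Choose $j_0=\lceil C'p^{-3}(\Delta+1)\rceil$, with $C'$ so large that the last term is at most $\nu/2$. Then
$$\tau_1^2\le2j_0/\nu\le Cp^{-4}(\Delta+1)^2/n .$$
Finally, $\|A\|\ge\sqrt n/2$ with probability at least $1-e^{-cn}$.

*Part (b).* Replacing $B$ by $BU$, with $U$ unitary, preserves the law of $A_{-i}$ and replaces $\mathcal S_i$ by $\mathcal S_iU$. Hence $\mathbb E\Theta_i=\frac{\Delta+N}NI_N$.

Let $\mathcal K_k$ be the $N$-dimensional space of matrices supported on row $k$. The space $\mathcal S_i+\mathcal K_k$ does not depend on row $k$ of $A_{-i}$. Moreover, $P_i$ exceeds the projection onto its orthogonal complement by a projection of rank at most $N$. So changing one row of $A_{-i}$ changes the form $\Theta_i$ by at most $N$ at each unit $y$.

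Given $A_{-i}$, the form $M_i$ at a unit $y$ is a quadratic form in $g_i$ whose matrix has norm at most $1$. The bounded differences and Bernstein inequalities, with polarization and a union bound over $i$, give
$$\max_i\Big\|M_i-\frac{\Delta+N}NI_N\Big\|\le C\sqrt{n\log n}=o(\Delta)$$
with probability tending to one. Therefore $\sum_i\operatorname{tr}M_i^{-1}=(1+o_{\mathbb P}(1))\,mN^2/\Delta$.

By Theorem 2.1 and (6),
$$\tau_1^{-2}=O_{\mathbb P}(n/\Delta^2)=o_{\mathbb P}(m/\Delta). \tag{13}$$
Now (12) completes the proof. ∎

### 3.5 Proof of Proposition 1.1 and Theorem 2.3

*Proposition 1.1(a).* Take $\mu_k=\lambda_{0,k}/\lambda_k$ in (2). Since $|\lambda_k|\ge1$, we get $\|\mathcal TX\|_F\le\epsilon$, which gives the first bound. The second follows from
$$\operatorname{diag}(\xi\lambda-\lambda_0)B=\big[\operatorname{diag}(\lambda)AX-\operatorname{diag}(\lambda_0)B\big]-\operatorname{diag}(\lambda)A(X-\xi X_0).$$

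*Proposition 1.1(b).* Take a unit $H\perp X_0$ with $AH=\operatorname{diag}(\mu)B+R$ and $\|R\|_F=\tau_1$. Consider the pair $\big(\lambda_0\odot(\mathbf 1-\theta\mu),\,X_0+\theta H\big)$ for small $\theta>0$. Its noiseless data differ from those of $(\lambda_0,X_0)$ by at most $\theta\Gamma\tau_1+O(\theta^2)$. Its signal makes an angle $\theta/\|X_0\|_F+O(\theta^2)$ with $X_0$.

For $\theta=(1-o(1))\epsilon/(\Gamma\tau_1)$, a single observation is consistent with both pairs. Any estimate errs by at least half the angle for one of them.

*Proposition 1.1(c).* Parametrize the model locally by $(\lambda,X_0+H)$ with $H\perp X_0$. The derivative of the mean of $Y$ is
$$(\dot\lambda,\dot H)\mapsto\operatorname{diag}(\dot\lambda)B+\operatorname{diag}(\lambda_0)A\dot H .$$
Minimizing row by row over $\dot\lambda$ shows that the efficient information for $H$ is the form $\sigma^{-2}\|\operatorname{diag}(\lambda_0)\mathcal T\dot H\|_F^2$. Its inverse has trace at least $\sigma^2\nu/\|\lambda_0\|_\infty^2$.

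To first order, angles are distances in $H$ divided by $\|X_0\|_F$. The local asymptotic minimax theorem [23, Theorem 8.11], with $\sigma^{-2}$ as the sample size, gives the result. ∎

*Theorem 2.3.* Put $\epsilon=\|W\|_F$. We may assume $3\Gamma\kappa\epsilon<\|Y\|_F$, since otherwise the bound is trivial.

The objective of (3) equals $\sum_i\|Q\operatorname{diag}(z_i)Y\|_F^2$. The matrix $zz^*$ with $z_k=1/\lambda_{0,k}$ is feasible and has objective at most $\epsilon^2$. So the minimizer satisfies
$$\sum_i\|Q\operatorname{diag}(z_i)Y\|_F^2\le\epsilon^2,\qquad\sum_i\|\operatorname{diag}(z_i)W\|_F^2\le\epsilon^2,$$
where the second bound uses $Z_{kk}\le1$. Since $AH_i=(I-Q)\operatorname{diag}(z_i)Y$,
$$\mathcal TH_i=\Pi_B\big(\operatorname{diag}(z_i)W-Q\operatorname{diag}(z_i)Y\big).$$
Therefore
$$\sum_i\operatorname{dist}^2(H_i,\mathbb CX_0)\le\beta^2,\qquad\beta:=2\epsilon/\tau_1 .$$

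Let $F$ have columns $\operatorname{vec}H_i$. The constraint $Z_{kk}\ge\Gamma^{-2}$ gives
$$\|F\|_F^2\ge(\Gamma^{-2}\|Y\|_F^2-\epsilon^2)/\|A\|^2 .$$
The component of $F$ orthogonal to $\operatorname{vec}X_0$ has Frobenius norm at most $\beta$. Hence $\|F\|\sin\angle(\hat X_{\rm sdp},X_0)\le\beta$ and $\|F\|^2\ge\|F\|_F^2-\beta^2$. Using $\kappa\ge1$,
$$\sin^2\angle(\hat X_{\rm sdp},X_0)\le\frac{4\kappa^2\epsilon^2}{\Gamma^{-2}\|Y\|_F^2-5\kappa^2\epsilon^2}\le\frac{9\Gamma^2\kappa^2\epsilon^2}{\|Y\|_F^2}.\qquad∎$$

### 3.6 Proof of Theorem 2.4

We view $Y$ as noiseless data for a modified matrix. Put
$$E=\operatorname{diag}(\lambda_0)^{-1}W,\qquad\tilde A=A+EX_0^+ .$$
Then $Y=\operatorname{diag}(\lambda_0)\tilde AX_0$, so $\Pi_Y=\Pi_{\tilde AX_0}$ is a function of $\tilde A$. Let $\tilde{\mathcal T},\tilde\tau_1,\tilde\nu$ be the quantities associated with $\tilde A$. The operator used by the estimator is
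$$\Pi_Y(AH)=\tilde{\mathcal T}H-\mathcal EH,\qquad\mathcal EH=\Pi_Y(EX_0^+H).$$

By (1), $\|\mathcal E\|\le\|E\|\le4\sigma\sqrt n$ with probability at least $1-e^{-n}$. Conditionally on such an $E$, Theorem 2.1 applies to $\tilde A$, with mean $A_0+EX_0^+$ and with $2K$ in place of $K$. So, with probability at least $1-p/2-Ce^{-cn}$,
$$\tilde\tau_1\ge c\delta\sqrt n,\qquad\tilde\nu\le\frac{CmN}{n\delta},\qquad\varepsilon:=\frac{\|\mathcal E\|}{\tilde\tau_1}\le\frac{C\sigma}\delta\le\frac14 .$$

Let $x=X_0/\|X_0\|_F$ and $z=-\mathcal Ex=-\Pi_Y(E)/\|X_0\|_F$. Let $T_0$ and $T$ be the restrictions of $\tilde{\mathcal T}$ and $\tilde{\mathcal T}-\mathcal E$ to $x^\perp$. The least singular value of $T$ is at least $(1-\varepsilon)\tilde\tau_1$. The minimum $\hat s$ attained by $\hat X_{\rm sp}$ is at most $\|z\|_F\le\varepsilon\tilde\tau_1$.

Write $\hat X_{\rm sp}=\xi x+h$ with $h\perp x$, so that $\|h\|_F$ is the sine we must bound. Projecting the eigenvalue equation onto $x^\perp$ gives
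$$(T^*T-\hat s^2)h=-\xi T^*z,\qquad\text{hence}\qquad\|h\|_F\le(1+C\varepsilon)\|T^+z\|_F .$$
Decompose $z=T_0y+z^\perp$, with $y=T_0^+z$ and $z^\perp$ orthogonal to the range of $T_0$. With $\mathcal E$ restricted to $x^\perp$,
$$T^+z=y+T^+\mathcal Ey-(T^*T)^{-1}\mathcal E^*z^\perp .$$
Consequently,
$$\|h\|_F\le(1+C\varepsilon)\|T_0^+z\|_F+C\varepsilon\|z^\perp\|_F/\tilde\tau_1. \tag{14}$$

The pair $(E,\tilde A)$ is jointly Gaussian. Write $E=E_1+E_2$, with $E_1=\mathbb E[E\mid\tilde A]$. Then $E_2$ is independent of $\tilde A$ and has covariance at most $\sigma^2I$. The cross-covariance of $E$ and $\tilde A$ has norm at most $\sigma^2$, and the covariance of $\tilde A$ is at least $I$. So $E_1$ has covariance at most $\sigma^4I$.

Split $z=z_1+z_2$ accordingly. The range of $T_0$ has codimension $\Delta$ in the range of $\Pi_Y$, and $\|X_0\|_F^2\ge N$. Therefore
$$\mathbb E\|z_1\|_F^2\le\sigma^4n,\qquad\mathbb E\big[\|T_0^+z_2\|_F^2\mid\tilde A\big]\le\frac{\sigma^2\tilde\nu}N,\qquad\mathbb E\big[\|z_2^\perp\|_F^2\mid\tilde A\big]\le\frac{\sigma^2\Delta}N\le\sigma^2n\delta .$$
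By Markov's inequality and (14), with the stated probability,
$$\|h\|_F\le(1+C\varepsilon)\|T_0^+z_2\|_F+C\sigma^2\delta^{-3/2},\qquad\|T_0^+z_2\|_F^2\le\frac{C\sigma^2m}{n\delta}. \tag{15}$$
This proves the first assertion.

In the setting of the second assertion, $\varepsilon=o_{\mathbb P}(1)$ and $\sigma^4/\delta^3=o(\sigma^2mN/\Delta)$. Gaussian concentration gives
$$\|T_0^+z_2\|_F\le\frac\sigma{\sqrt N}\Big(\sqrt{\tilde\nu}+O_{\mathbb P}(1/\tilde\tau_1)\Big).$$
Here $\tilde AX_0$ has the law of $\sqrt{1+\sigma^2}\,B$, and $\tilde A$ agrees with $A$ on $\mathcal R(X_0)^\perp$. So $\tilde{\mathcal T}$ has the law of $\mathcal T$ composed with the expansion $H_1\mapsto\sqrt{1+\sigma^2}H_1$. Thus $\tilde\nu$ and $1/\tilde\tau_1$ are stochastically dominated by $\nu$ and $1/\tau_1$. Theorem 2.2(b), (13) and (15) give the result. ∎

### 3.7 Proof of Theorem 2.5

There are at most $e^L$ column sets of size $s$. If $s\le n$, then by (1), with probability at least $1-e^{-n}$, every $n\times s$ submatrix of $G$ has norm at most
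$$\Lambda:=4\sqrt n+\sqrt L .$$

*Part (a).* It suffices to treat the larger constraint set. For each of the at most $e^{NL}$ choices of supports $J_1,\dots,J_N$ of size $s$, let $\mathcal W_i$ be the projection of the coordinate subspace $\mathbb C^{J_i}$ onto $\mathcal R(X_0)^\perp$. The resulting space $\mathcal H$ contains $X_0$ and every matrix with these column supports.

Its dimension is at most $N^2+Ns$, so $\Delta_{\mathcal H}\ge\Delta_s$. Also, $\Delta_s\ge0$ implies $s\le(1-\gamma)n$. The vectors in (4) are supported on at most $2Ns$ coordinates. Hence (4) holds for all choices at once, with $K'=C(K+\sqrt{L/n})$ in place of $K$.

Apply Claim 3.1 with parameters
$$t'=t\exp\Big(-\frac{NL}{2(\Delta_s+1)}\Big),\qquad u=\frac12\exp\Big(-\frac{2NL}{\gamma n}\Big).$$
The event $\mathcal G$ is common to all choices of supports. The other failure probabilities sum to at most $t^{2(\Delta_s+1)}+2^{-\gamma n/2}$. Otherwise,
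$$\tau(\Omega)\ge cK'^{-8}ut'\sqrt n\,\delta_s .$$
Since $K'^8\le CK^8e^{L/n}$ and $n\delta_s\le\min\{n,\Delta_s+1\}$, this is the asserted bound.

*Part (b).* Let $J_0$ be a set of $s$ rows containing the row support of $X_0$. Restricting to matrices supported on $J_0$ gives a subspace problem with surplus $\Delta_s+N^2$. If this surplus is negative, then $\tau(\Omega)=0$ by a dimension count. Otherwise $s<n$, and Theorem 2.2(a) gives the first bound in the minimum.

For the second bound, we approximate $B$ using only columns of $A$ outside $J_0$. Form $s$ disjoint groups of $q=\lfloor m/s\rfloor-1$ such columns, and assign $\lfloor s/N\rfloor$ groups to each column of $B$. Start with that column as the residual. For each assigned group in turn, select the column best aligned with the residual, and subtract the projection of the residual onto it.

The squared sine of the angle between a fixed vector and a standard Gaussian vector in $\mathbb C^n$ has distribution function $x^{n-1}$. So each step multiplies the squared residual by $e^{-\chi/(n-1)}$, where $\chi$ is the maximum of $q$ independent unit exponential variables. The steps are independent, with $\mathbb E\chi\ge\log(q+1)$ and $\operatorname{Var}\chi\le2$. Moreover, $\lfloor s/N\rfloor\log(q+1)\ge cL$.

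By Chebyshev's inequality, with probability at least $1-C/n$ we obtain a matrix $X$ with at most $s$ nonzero rows, all outside $J_0$, such that
$$\|AX-B\|_F\le\beta\|B\|_F,\qquad\beta=e^{1-cL/n}.$$
Such a matrix is orthogonal to $X_0$.

If $\beta\le1/2$, then $\|X\|_F\ge\|B\|_F/(2\Lambda)$, and (2) gives $\tau(\Omega)\le2\beta\Lambda$. If $\beta>1/2$, any nonzero matrix supported on $s$ rows outside $J_0$ gives $\tau(\Omega)\le\Lambda\le2\beta\Lambda$. In both cases $\tau(\Omega)\le C\sqrt n\,e^{-c'L/n}$. ∎

## 4 Conclusions

For Gaussian matrices, the surplus that decides identifiability in BGPC also decides stability. The condition number has order $1/\delta$ all the way down to the identifiability threshold. Under a subspace constraint, efficient algorithms attain the optimal error. Under sparsity, the only further requirement is the usual compressed sensing condition on $s\log(em/s)$.

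The results have limits. The constants depend on $\rho$, so we do not determine the rate when $m/n\to1$. The matrix must have a complex Gaussian component, and the powers of $K$ are not optimized. In the sparse case, the decoder implied by Proposition 1.1(a) searches over supports. We do not know whether a polynomial-time method works throughout the stable regime of Theorem 2.5.
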